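\documentclass[3p]{elsarticle}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sat}{\operatorname{sat}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}

\begin{document}
\begin{frontmatter}

\title{Optimal Accuracy of Adaptive Higher Order Sliding Mode Controllers\\ under Measurement Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we determine the accuracy that can be guaranteed for a perturbed chain of $r$ integrators when the size $D\geq D_0$ of the perturbation is unknown and only the output is measured, with a noise bounded by $N$. Let $\rho$ be the ratio between the upper and lower bounds of the uncertain input gain. Among all causal controllers whose amplitude is at most a fixed multiple of $D$, the best output bound valid at all times is of exact order $\rho^{r-1}N(1+\log(D/D_0))$, and the best ultimate bound is of exact order $\rho^{r-1}N$. One explicit output feedback, which does not use $D$, attains both. The guarantee offered by barrier functions, namely one predefined bound for all bounded perturbations, is shown to be out of reach of every controller of finite amplitude, however small the noise level is. It can be recovered without gain overestimation if and only if the noise levels tolerated at the perturbation sizes $2^jD_0$ are summable. The proposed controller also handles unknown gain and noise bounds, sampled measurements and input delays.
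\end{abstract}

\begin{keyword}
Adaptive sliding mode \sep Barrier functions \sep Measurement noise \sep Perturbed integrator chain \sep Unknown bounded uncertainties \sep Fundamental limitations.
\end{keyword}

\end{frontmatter}

\section{Introduction}

Higher Order Sliding Mode Controllers (HOSMCs) reject bounded matched perturbations in systems of any relative degree $r$. Combined with a differentiator or with finite differences, they need the output only, and their accuracy is proportional to the measurement noise and to the $r$-th power of the sampling step \cite{Levant2003,Levant2005,Levant2007}. Their tuning relies on a bound of the perturbation.

Such a bound is often unavailable. An adaptive design is then expected to meet two requirements:
\begin{itemize}
\item keep the output in a neighborhood of zero which is fixed in advance;
\item use a control amplitude comparable to the actual size of the perturbation.
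\end{itemize}

A first group of methods estimates the perturbation by filtering the control signal \cite{Utkin2013,Edwards2016}. The choice of the filter requires information on the derivative of the perturbation. A second group raises the gain until sliding occurs \cite{Huang2008}, and possibly lowers it afterwards \cite{Plestan2010}. In that case, the excursion caused by a sudden growth of the perturbation is not bounded in advance.

Barrier functions meet both requirements. They were used for first order systems in \cite{Obeid2018}. Laghrouche, Harmouche, Chitour, Obeid and Fridman \cite{LHCOF} extended them to chains of any length: their state feedback traps every trajectory in a prescribed shrinking family of domains, and its asymptotic amplitude is essentially linear in the perturbation bound. Continuous versions are given in \cite{COLF}. Related guarantees are provided by switching control \cite{Miller1991}, funnel control \cite{IRS2002} and prescribed performance control \cite{Bechlioulis2014}, with recent output feedback versions in \cite{Schaa2026,Trakas2026}.

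These guarantees rest on exact measurements, or on a noise with bounded derivatives which can be merged with the reference signal. It is known that noise can be fatal to feedbacks with large slopes \cite{Freeman1995} and to prescribed-time algorithms \cite{Chitour2019,Aldana2023}. For barrier functions, the closest result is due to Ovalle, Gonzalez, Fridman and Haimovich \cite{Ovalle2025}. They prove for $r=1$ that predefined performance is impossible under sampling, because a large perturbation can act between two samples, and they leave the effect of noise open. That obstruction disappears when the output is observed continuously. To our knowledge, it was not known, even for $r=1$, whether some controller meets the two requirements in the presence of a small bounded noise, or what the best substitute is if none does.

In this paper, we answer both questions for every $r$. Let $D\ge D_0$ be the unknown size of the perturbation, $N$ the noise bound and $\rho$ the ratio between the bounds of the input gain. The main results can be summarized as follows.
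\begin{itemize}
\item Without gain overestimation, the optimal bound on the output at all times is of order $\rho^{r-1}N(1+\log(D/D_0))$. The lower bound holds for all causal controllers, and the upper bound is attained by an explicit output feedback.
\item Overestimating the gain reduces the logarithm but never removes it. With amplitude $D^2$, for instance, it becomes $\log\log D$.
\item A predefined bound $\varepsilon$ is achievable without overestimation if and only if the noise levels $N_j$ tolerated at the sizes $2^jD_0$ are summable. The optimal $\varepsilon$ is of order $\rho^{r-1}\sum_jN_j$.
\item No controller, whatever its amplitude, has an ultimate accuracy of better order than $\rho^{r-1}N$.
\item The proposed controller can lower its gain when the perturbation decreases, and it can be tuned without knowing any bound. It retains the $r$-th order accuracy with respect to sampling and delay.
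\end{itemize}

Several ingredients are classical. We use the boundary layer feedback of Slotine \cite{Slotine1984} and a transient reference as in integral sliding modes \cite{LevantAlel2007}. The gain is selected by discarding the hypotheses contradicted by the data, as in unfalsified control \cite{Safonov1997} and in Lepski's method \cite{Lepski1990}, where a logarithmic price of adaptation also arises. Hiding a smooth signal in the noise is the standard way to bound the accuracy of differentiators \cite{Levant1998}. Here this is done repeatedly and in closed loop, and the controller is designed so that the errors made at successive gains add up instead of multiplying.

The paper is organized as follows. Section~\ref{sec:main} contains the problem formulation, the controller and the lower bounds. Section~\ref{sec:cases} derives the optimal accuracy in the main cases of interest, and Section~\ref{sec:concl} concludes. Elementary constructions and inequalities are collected in the Appendix.

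\section{Higher Order Sliding Mode Controllers under Measurement Noise}\label{sec:main}

Let $r\ge1$. We consider the perturbed chain of integrators with noisy output
\begin{equation}\label{sys}
\dot z_i=z_{i+1},\quad 1\le i\le r-1,\qquad \dot z_r=\varphi(t)+\gamma(t)u=\gamma(t)\big(u+d(t)\big),\qquad y=z_1+n(t),
\end{equation}
where $\gamma>0$ and $d=\varphi/\gamma$. The control $-d$ is the one which cancels the perturbation, so that $\sup|d|$ is the natural benchmark for the control amplitude. The system evolves on $\R$ and the controller is switched on at $t=0$: it may use the earlier values of $y$, but $u=0$ for $t<0$.

\begin{defn}
A \emph{scenario} is a triple $(\gamma,d,n)$ of functions on $\R$, with $\gamma,d$ measurable and $n$ right-continuous. For $D>0$, $N\ge0$ and $0<m\le M$, the class $\Sigma(D,N,m,M)$ consists of the scenarios such that
\begin{equation}\label{bounds}
|d(t)|\le D,\qquad |n(t)|\le N,\qquad m\le\gamma(t)\le M
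\end{equation}
for all $t$. We write $\rho=M/m$. A scenario is \emph{noise-free} if $n=0$.
\end{defn}

The usual assumptions $|\varphi|\le\bar\varphi$ and $\gamma_m\le\gamma\le\gamma_M$ give \eqref{bounds} with $D=\bar\varphi/\gamma_m$, $m=\gamma_m$ and $M=\gamma_M$. Since the lower bounds must apply to every design, we describe a controller only by the signals it accepts.

\begin{defn}\label{def:contr}
A \emph{record} is a pair of signals $(y,u)$ on an interval $(-\infty,T)$, $0\le T\le\infty$, with $u$ locally integrable and zero for $t<0$. A \emph{controller} is a set of records. It contains all records with $T=0$, and it contains a record with $T>0$ if and only if it contains its restrictions to the intervals $(-\infty,T')$, $0\le T'<T$.

A \emph{trajectory} is a solution of \eqref{sys} on some $(-\infty,T)$, for some scenario, whose record belongs to the controller. It starts \emph{from rest} if $z=0$ and $n=0$ for $t<0$. The controller is \emph{complete} on a class $\Sigma$ if, for every scenario of $\Sigma$, every trajectory extends to a trajectory on $\R$. It has \emph{amplitude at most $U$} on $\Sigma$ if it is complete on $\Sigma$ and $|u|\le U$ a.e.\ along all trajectories from rest in $\Sigma$.
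\end{defn}

This covers static, dynamic, time-varying and hybrid output feedbacks, including discontinuous ones with Filippov solutions. Uniqueness of solutions is not required.

The following notations will be used. We set $\sat(x)=\max(-1,\min(1,x))$. The \emph{jet} of a function $f$ at $t$ is $(f(t),\dots,f^{(r-1)}(t))$. The letter $C$ stands for positive constants which depend only on $r$.

\subsection{Multi-Level Higher Order Sliding Mode Controller}

The designer chooses four sequences of positive numbers such that $m_0\le M_0$ and, for $j\ge0$,
\begin{equation}\label{seq}
D_{j+1}\ge2D_j,\qquad \tfrac34m_j\le m_{j+1}\le m_j,\qquad M_{j+1}\ge M_j,\qquad N_j\text{ arbitrary}.
\end{equation}
The index $j$ is called a \emph{level}, and $\Sigma_j=\Sigma(D_j,N_j,m_j,M_j)$. The controller is not told to which class the scenario belongs. Set
\[
\rho_j=\frac{M_j}{m_j},\qquad a_j=m_jD_j,\qquad L_j=M_jD_j,\qquad h_j=\Big(\frac{N_j}{L_j}\Big)^{1/r},\qquad v_j=L_jh_j .
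\]
The sequences $\rho_j$ and $L_j$ are nondecreasing, and $a_{j+1}\ge\frac32a_j$. We also fix a memory length $H\in(0,\infty]$ with $H\ge\sup_jh_j$. If $H=\infty$, an interval such as $[t-H,t]$ means $(-\infty,t]$.

Let $\psi$ be a smooth function supported in $[1/2,1]$ such that $\int\psi=1$ and $\int x^i\psi(x)\,dx=0$ for $1\le i<r$ (see the Appendix). Define
\[
b=6\max_{0\le i\le r}\|\psi^{(i)}\|_{L^1},\qquad B=2^rb+6,\qquad \mu=\frac1{4\cdot3^rB},\qquad \lambda_j=\frac{\mu}{\rho_jh_j}.
\]
Note that $b\ge6$, $\lambda_jh_j\le1$ and $\lambda_jv_j=\mu a_j$. Each level has a filter and a residual,
\[
\zeta_j(t)=\int\psi(x)\,y(t-h_jx)\,dx,\qquad
R_j(t)=\max\Big\{\frac{|y(t)-\zeta_j(t)|}{N_j},\ \frac{|\zeta_j^{(r)}(t)|}{L_j}\Big\}.
\]
Level $j$ is said to be \emph{consistent at time $t$} if $R_j<2b$ on $[t-H,t]$.

The controller makes $\zeta_j$ follow a reference $\xi$, which is a sum of \emph{corrections}. Given $\chi=(\chi_0,\dots,\chi_{r-1})$, a time $t_*$ and a level $j$, the correction $\pi$ is the piecewise polynomial on $[t_*,\infty)$ given by \eqref{hermite} in the Appendix, with
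\begin{equation}\label{Theta}
\Theta=\max_{0\le i<r}\big(6rc_0|\chi_i|/a_j\big)^{1/(r-i)},
\end{equation}
where $c_0$ depends only on $r$. It is of class $C^{r-1}$, has jet $\chi$ at $t_*$, vanishes on $[t_*+\Theta,\infty)$ and satisfies
\begin{equation}\label{corr}
|\pi^{(i)}|\le\tfrac16a_j\Theta^{r-i},\qquad 0\le i\le r .
\end{equation}

The controller starts with $\xi=0$ and enters, at $t=0$, the least consistent level. It then obeys the following rules.
\begin{description}
\item[(R1)] When level $j$ is entered at a time $t_*$, add to $\xi$ the correction which makes the jets of $\xi$ and $\zeta_j$ equal at $t_*$. While level $j$ is in force, apply
\begin{equation}\label{law}
u=-2D_j\sat\Big(\frac{\sigma}{v_j}\Big),\qquad \sigma=\Big(\frac d{dt}+\lambda_j\Big)^{r-1}\hat e,\qquad \hat e=\zeta_j-\xi .
\end{equation}
\item[(R2)] At the first time when $R_j\ge2b$ or $|\sigma|\ge Bv_j$, enter the least level $l>j$ which is consistent at that time.
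\item[(R3)] (Optional; it requires $H<\infty$ and $D_{j+1}=2D_j$ for all $j$.) At a time $t\in H\mathbb N$ when (R2) does not apply, enter level $j-1$ if the following hold: level $j\ge1$ has been in force on $[t-2H,t)$, all corrections have vanished, and level $j-1$ is consistent at $t$.
\end{description}
We denote by $\bar t$ the duration $\Theta$ of the first correction. This time is computed by the controller at $t=0$, and $\bar t=0$ for trajectories from rest.

To state the result, set $S_k=\sum_{j\le k}N_j$ and $N_k^*=\max_{j\le k}N_j$. For $S>0$ and $K>0$, define
\[
W_{k,i}(S)=a_k^{i/r}\big(\rho_k^{r-1}S\big)^{1-i/r},\qquad
\Omega_k(S)=\{z\in\R^r:\ |z_{i+1}|\le K\,W_{k,i}(S),\ 0\le i<r\}.
\]

\begin{theorem}\label{thm:upper}
There exists $K$, depending only on $r$, for which the following holds. For every $k\ge0$, every scenario of $\Sigma_k$ and every $z(0)\in\R^r$, the closed loop has a unique trajectory. It is defined on $\R$ and has the following properties.
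\begin{description}
\item[$(i)$] $|u(t)|\le2D_k$ for all $t$.
\item[$(ii)$] $z(t)\in\Omega_k(S_k)$ for all $t\ge\bar t$. In particular, $|z_1(t)|\le K\rho_k^{r-1}\sum_{j\le k}N_j$ for all $t\ge\bar t$.
\item[$(iii)$] If (R3) is not used, then $z(t)\in\Omega_k(N_k^*)$ for $t$ large enough.
\item[$(iv)$] Suppose that (R3) is used, that $k'\le k$, and that from some time on the scenario satisfies the bounds of every $\Sigma_l$ with $k'\le l\le k$. Then $|u(t)|\le2D_{k'}$ and $z(t)\in\Omega_{k'}(S_{k'})$ for $t$ large enough.
\end{description}
\end{theorem}

\subsection{Proof of Theorem \ref{thm:upper}}

We first address existence. At level $j$, the value $u(t)$ depends only on $\xi$ and on $y$ before $t-h_j/2$, so the closed loop is solved uniquely by the method of steps. At an entry time, $R_j<2b$ and $\sigma=0$. Since $R_j$ is right-continuous and $\sigma$ is continuous, the first time in (R2), if finite, is attained and is later than the entry time. It does not depend on the control applied afterwards. The trajectory therefore exists and is unique as long as consistent levels are found and the changes of level do not accumulate. Both points will follow from Lemma~\ref{lem:sound}.

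\begin{lemma}\label{lem:filter}
Assume that the bounds of $\Sigma_k$ and the bound $|u|\le4D_k$ hold on $[t-h_k,t]$, the latter almost everywhere. Then $R_k(t)<2b$ and
\begin{equation}\label{esterr}
|\zeta_k^{(i)}(t)-z_{i+1}(t)|\le bN_kh_k^{-i},\qquad 0\le i<r .
\end{equation}
\end{lemma}

\begin{proof}
Let $Q$ be the Taylor polynomial of degree $r-1$ of $z_1$ at $t$. On $[t-h_k,t]$ we have $|z_1^{(r)}|\le5L_k$, and hence $|y-Q|\le N_k+5L_kh_k^r=6N_k$. The filter reproduces polynomials of degree less than $r$. Thus, for $0\le i\le r$,
\[
|\zeta_k^{(i)}(t)-Q^{(i)}(t)|=h_k^{-i}\Big|\int\psi^{(i)}(x)\,(y-Q)(t-h_kx)\,dx\Big|\le bN_kh_k^{-i}.
\]
This gives \eqref{esterr} and $|\zeta_k^{(r)}(t)|\le bL_k$. It also gives $|y(t)-\zeta_k(t)|\le(b+1)N_k$.
\end{proof}

The next bounds follow from the rules alone and hold for any scenario.

\begin{lemma}\label{lem:data}
From the time when level $j$ is entered up to the time when it is left,
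\begin{equation}\label{databound}
|\xi^{(r)}|\le\tfrac12a_j\ \text{ a.e.},\qquad |\hat e^{(i)}|\le2^iBv_j\lambda_j^{i+1-r},\quad 0\le i<r .
\end{equation}
\end{lemma}

\begin{proof}
Rule (R3) is applied only when all corrections have vanished, and (R2) increases the level. The corrections which have not yet vanished were therefore created at distinct levels not exceeding $j$. By \eqref{corr}, $|\xi^{(r)}|\le\frac16\sum_{l\le j}a_l\le\frac12a_j$.

Let $e_i=(d/dt+\lambda_j)^i\hat e$ for $0\le i<r$. These functions vanish at the entry time, they satisfy $\dot e_i=-\lambda_je_i+e_{i+1}$ for $i<r-1$, and $|e_{r-1}|=|\sigma|\le Bv_j$. By downward induction, $|e_i|\le Bv_j\lambda_j^{i+1-r}$. We conclude with $\hat e^{(i)}=\sum_l\binom il(-\lambda_j)^{i-l}e_l$.
\end{proof}

\begin{lemma}\label{lem:sound}
Let $t_0\ge0$ and assume that the bounds of $\Sigma_k$ hold on $[t_0-2H,\infty)$.
\begin{description}
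\item[$(a)$] Level $k$ is consistent at $t\ge t_0$, and \eqref{esterr} holds at $t$, in each of the following cases: $t=0$; the level just before $t$ is at most $k$; (R3) is used and level $k+1$ has been in force on $[t-2H,t)$.
\item[$(b)$] If level $k$ is entered at a time $t_*\ge t_0$, it is not left through (R2).
\end{description}
\end{lemma}

\begin{proof}
$(a)$ By Lemma~\ref{lem:filter}, it suffices to check that $|u|\le4D_k$ on $[t-2H,t)$. This is clear when (R3) is not used. When it is used, each downward move is preceded by a time $2H$ spent at one level. The interval $(t-2H,t)$ thus contains at most one such move, and the levels on $[t-2H,t)$ do not exceed $k+1$. Hence $|u|\le2D_{k+1}=4D_k$.

$(b)$ We drop the index $k$. Suppose that the level is left through (R2) at $t_1$. By $(a)$, we have $R(t_1)<2b$, and \eqref{esterr} holds on $[t_*,t_1]$. It remains to show that $|\sigma(t_1)|<Bv$. Set
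\[
e=z_1-\xi,\qquad s=(d/dt+\lambda)^{r-1}e,\qquad \beta=2^{r-1}b .
\]
Since $N=vh^{r-1}$ and $\lambda h\le1$, estimate \eqref{esterr} gives $|e^{(i)}-\hat e^{(i)}|\le bv\lambda^{i+1-r}$. Hence $|s-\sigma|\le\beta v$, and in particular $|s(t_*)|\le\beta v$. Moreover,
\begin{equation}\label{sdot}
\dot s=\gamma(u+d)+\Delta,\qquad \Delta=-\xi^{(r)}+\sum_{i=0}^{r-2}\binom{r-1}i\lambda^{r-1-i}e^{(i+1)} .
\end{equation}
By \eqref{databound},
\[
|\Delta|\le\frac a2+\lambda v\sum_{i=0}^{r-2}\binom{r-1}i\big(2^{i+1}B+b\big)\le\frac a2+3^rB\mu a=\frac34a .
\]
If $s>(\beta+1)v$, then $\sigma>v$ and $u=-2D$. In that case $\gamma(u+d)\le-a$ and $\dot s\le-a/4$. The case $s<-(\beta+1)v$ is symmetric. Therefore $|s|\le(\beta+1)v$ on $[t_*,t_1]$, and $|\sigma(t_1)|\le(2\beta+1)v<Bv$.
\end{proof}

\noindent\emph{Proof of $(i)$.} We apply Lemma~\ref{lem:sound} with $t_0=0$. The initial level exists and is at most $k$. From a level below $k$, rule (R2) leads to a level at most $k$, and it is never applied at level $k$. Thus the level never exceeds $k$. There are at most $k$ consecutive upward moves, and downward moves are at least $2H$ apart. The trajectory is therefore defined on $\R$, and $(i)$ holds.

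\medskip
\noindent\emph{Proof of $(ii)$.} The quantity $W_{q,i}(S)$ is nondecreasing in $q$ and in $S$. If $S=L_qh^r$, then
\begin{equation}\label{Wid}
W_{q,i}(S)=a_q(\rho_qh)^{r-i}\ge L_qh^{r-i},\qquad 0\le i<r .
\end{equation}
Together with \eqref{LK} in the Appendix, this shows that, for $S=L_qh^r$,
\begin{equation}\label{interp}
|f|\le CS\ \text{ and }\ |f^{(r)}|\le CL_q\ \text{ on }[t-h,t)\quad\Longrightarrow\quad |f^{(i)}(t)|\le CW_{q,i}(S),\quad 0\le i<r .
\end{equation}
Also, by \eqref{databound} and \eqref{Wid}, we have at level $j$
\begin{equation}\label{ehat}
|\hat e^{(i)}|\le CW_{j,i}(N_j),\qquad 0\le i<r .
\end{equation}

We first estimate the correction $\pi$ created by a move from level $j$ to level $l$ at a time $t_*$. Let $q=\max(j,l)$, $S=\max(N_j,N_l)$ and $h=(S/L_q)^{1/r}$. Then $h\le\max(h_j,h_l)\le H$. Both $R_j$ and $R_l$ are less than $2b$ on $[t_*-H,t_*)$. On that interval, $f=\zeta_l-\zeta_j$ thus satisfies $|f|\le4bS$ and $|f^{(r)}|\le4bL_q$. The jet $\chi$ of $\pi$ is the jet at $t_*$ of $f+\hat e$, where $\hat e$ is the error of the level being left. By \eqref{Wid}--\eqref{ehat},
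\[
|\chi_i|\le CW_{q,i}(S)=Ca_q(\rho_qh)^{r-i}.
\]
We have $a_q=a_l$ for an upward move and $a_q\le2a_l$ for a downward move. So \eqref{Theta} gives $\Theta\le C\rho_qh$, and \eqref{corr} gives
\begin{equation}\label{pibound}
|\pi^{(i)}|\le CW_{q,i}\big(\max(N_j,N_l)\big),\qquad 0\le i<r .
\end{equation}
This bound does not involve the earlier corrections.

Now let $t\ge\bar t$. The first correction has vanished. Those which have not vanished come from successive moves between levels at most $k$, and all of these moves, except possibly the first, are upward. Each level thus takes part in at most three of them. Summing \eqref{pibound} for $i=0$ gives $|\xi(t)|\le C\rho_k^{r-1}S_k$. For $i\ge1$, we bound $\max(N_j,N_l)$ by $S_k$ and use $\sum_{l\le k}a_l^{i/r}\le Ca_k^{i/r}$. In all cases,
\begin{equation}\label{xibound}
|\xi^{(i)}(t)|\le CW_{k,i}(S_k),\qquad 0\le i<r .
\end{equation}

Finally, let $j$ be the level in force at $t$. It is consistent at $t$. On $[t-H,t)$, the function $f=z_1-\zeta_j$ therefore satisfies $|f|\le N_k+2bN_j$ and $|f^{(r)}|\le(5+2b)L_k$. We apply \eqref{interp} with $q=k$ and $S=\max(N_j,N_k)$, for which again $h\le H$. Adding \eqref{ehat}, we get
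\begin{equation}\label{zxi}
|z_{i+1}(t)-\xi^{(i)}(t)|\le CW_{k,i}(N_k^*),\qquad 0\le i<r .
\end{equation}
Item $(ii)$ follows from \eqref{xibound} and \eqref{zxi}.

\medskip
\noindent\emph{Proof of $(iii)$.} Without (R3) there are finitely many moves. Hence $\xi=0$ for large $t$, and \eqref{zxi} concludes.

\medskip
\noindent\emph{Proof of $(iv)$.} Choose $t_0$ such that Lemma~\ref{lem:sound} applies to every level between $k'$ and $k$. A level $l>k'$ cannot stay in force forever. Indeed, the corrections would vanish and level $l-1$ would become consistent by $(a)$, so that (R3) would apply. By $(b)$, a level $l\ge k'$ entered after $t_0$ can only be left downward. By $(a)$, a level below $k'$ can only be left, after $t_0$, for a level at most $k'$. It follows that the level is at most $k'$ from some time on. Once the corrections created before that time have vanished, the proof of $(ii)$ applies with $k'$ in place of $k$. This completes the proof of Theorem~\ref{thm:upper}. \qed

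\begin{rem}
The control is continuous between two changes of level. Apart from the consistency checks in (R2) and (R3), only the filter of the current level is evaluated. If $N_j/D_j$ is bounded, $H$ can be taken finite, and the controller stores $y$ over a window of length $2H$.
\end{rem}

\subsection{Lower bounds for all controllers}

We now show that, for fixed gain bounds, neither the sum in Item $(ii)$, nor the maximum in Item $(iii)$, nor the factor $\rho^{r-1}$ can be improved by more than a constant.

\begin{theorem}\label{thm:lower}
Let $0<m\le M$, $G\ge1$, $D_j=2^jD_0$ and $N_j>0$. Assume that a controller has amplitude at most $GD_j$ on $\Sigma_j=\Sigma(D_j,N_j,m,M)$ for every $j\ge0$. There exist $c>0$ and an integer $p\ge1$, depending only on $r$ and $G$, with the following property. For every $k\ge0$, the noise-free class $\Sigma(D_{k+p},0,m,M)$ contains a trajectory from rest such that
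\begin{equation}\label{lowpeak}
\sup_{t\ge0}|z_1(t)|\ge c\,\rho^{r-1}\sum_{j\le k}N_j ,
\end{equation}
and a trajectory from rest such that
\begin{equation}\label{lowult}
\limsup_{t\to\infty}|z_1(t)|\ge c\,\rho^{r-1}\max_{j\le k}N_j .
\end{equation}
\end{theorem}

These trajectories carry no noise. The loss of accuracy is caused by the ability to tolerate noise, whether or not the noise is present. The next result assumes nothing about the amplitude.

\begin{theorem}\label{thm:floor}
Let $D,N>0$ and $0<m\le M$. Every controller which is complete on $\Sigma(D,N,m,M)$ has, in that class, a trajectory from rest such that
\[
\limsup_{t\to\infty}|z_1(t)|\ge\frac N8\Big(\frac{\rho}{66r}\Big)^{r-1}.
\]
\end{theorem}

Both proofs use two consequences of Definition~\ref{def:contr}. First, a trajectory on $(-\infty,T)$ involves the scenario only before $T$. If the controller is complete on a class containing that scenario, the trajectory can be continued under any continuation of the scenario within the class, and $z(T)$ is defined by continuity. Second, if another solution of \eqref{sys}, for another scenario, has the same record $(y,u)$, then it is also a trajectory. We call $(\gamma,d,n)=(m,0,0)$ the \emph{nominal} scenario.

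\subsection{Proof of Theorem \ref{thm:lower}}

The first lemma moves the output by a fixed fraction of the noise level, while the controller cannot raise its amplitude.

\begin{lemma}\label{lem:kick}
Assume that a controller has amplitude at most $U\ge D$ on $\Sigma(D,N,m,M)$, with $N>0$. Consider a trajectory from rest on $(-\infty,t_0)$ in $\Sigma(D,0,m,M)$ such that all coordinates of $z(t_0)$ are nonnegative. Let $h=(N/(2MU))^{1/r}$. Then this trajectory has a continuation in $\Sigma(3U,0,m,M)$ such that $\dot z_r\ge MU$ a.e.\ on $[t_0,t_0+h)$. In particular, the coordinates stay nonnegative and $z_1(t_0+h)\ge z_1(t_0)+N/(2\,r!)$.
\end{lemma}

\begin{proof}
Continue the trajectory on $[t_0,t_0+h)$ with $\gamma=m$, $d=0$ and $n(t)=2MU(t-t_0)^r/r!$. Since $|n|\le N$, we have $|u|\le U$, and so $y^{(r)}=mu+2MU\ge MU$. The same record is produced by $z_1=y$ under the scenario given on $[t_0,t_0+h)$ by
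\[
\gamma=M,\qquad d=2U-(1-m/M)u,\qquad n=0 .
\]
It satisfies $|d|\le3U$. The last claim follows from Taylor's formula.
\end{proof}

The second lemma produces excursions which recur forever.

\begin{lemma}\label{lem:steady}
Assume that a controller has amplitude at most $GD$ on $\Sigma(D,N,m,M)$, with $G\ge1$ and $N>0$. There exist $G',c'>0$, depending only on $r$ and $G$, and a trajectory from rest in $\Sigma(G'D,0,m,M)$ such that $\limsup_{t\to\infty}|z_1(t)|\ge c'\rho^{r-1}N$.
\end{lemma}

\begin{proof}
Set $\theta=1/(16G)$ and $C_1=rc_0(G+1)\theta^{-r}$, and define $h$ by $C_1MDh^r=N$. We first build a trajectory from rest in $\Sigma(D,N,m,M)$, by repeating from $t=0$ on a cycle of fixed length. Let $t_0$ be the beginning of a cycle, $t_1=t_0+h$ and $t_2=t_1+2\rho\theta h$.

Continue nominally on $[t_0,t_1)$, so that $y=z_1$ and $|u|\le GD$ there. One of the sets $\{u\ge0\}$ and $\{u\le0\}$ has measure at least $h/2$ in this interval. Suppose that it is $E=\{u\ge0\}$; in the other case, replace $D$ by $-D$ in the definitions of $w$ and $d$ below. Let $w$ have zero jet at $t_0$ and satisfy
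\[
w^{(r)}=\big((M-m)u+MD\big)\mathbf 1_E .
\]
Then $w^{(r-1)}(t_1)\ge MDh/2$ and $|w^{(i)}|\le(G+1)MDh^{r-i}$ for $0\le i\le r$. In particular $|w|\le N$. The same record is produced by $z_1=y+w$, with $n=-w$, with $(\gamma,d)=(M,D)$ on $E$ and with $(\gamma,d)=(m,0)$ elsewhere. The values of $z_r(t_1)$ along these two trajectories differ by at least $MDh/2$. We keep one for which $|z_r(t_1)|\ge MDh/4$, and we redefine $w=0$ if it is the nominal one.

Extend $w$ beyond $t_1$ by \eqref{hermite} with $\Theta=\theta h$. By \eqref{hermitebound}, the extension satisfies $|w|\le N$ and $|w^{(r)}|\le C_1MD$, and it vanishes after $t_1+\theta h$. Continue the trajectory on $[t_1,t_2)$ with $\gamma=m$, $d=0$ and $n=-w$. There $|\dot z_r|\le mGD$, so $z_r$ varies by at most $2\rho\theta h\,mGD=MDh/8$. Hence $|z_r|\ge MDh/8$ on $[t_1,t_2)$. On the second half of this interval, $y=z_1$, and \eqref{FD} gives
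\[
\sup|y|\ge\frac{MDh}8\Big(\frac{\rho\theta h}{2r}\Big)^{r-1}=\frac N{8C_1}\Big(\frac{\theta\rho}{2r}\Big)^{r-1}.
\]
This ends the cycle.

We obtain a record on $\R$ in which $y^{(r-1)}$ is locally absolutely continuous and $|y^{(r)}-mu|\le C_1MD$. The same record is produced by $z_1=y$ with $\gamma=M$, $d=y^{(r)}/M-u$ and $n=0$. Since $|d|\le(G+C_1)D$, the lemma holds with $G'=G+C_1$.
\end{proof}

We now prove the theorem. Choose $p$ such that $2^p\ge\max(3G,G')$. Inequality \eqref{lowult} follows from Lemma~\ref{lem:steady}, applied to a level $j\le k$ at which $N_j$ is largest.

For \eqref{lowpeak}, consider a noise-free trajectory from rest on $(-\infty,t_0)$ with $|d|\le D_j$, such that $z(t_0)$ has nonnegative coordinates. Apply Lemma~\ref{lem:kick} with $U=GD_j$ and $N=N_j$. The resulting trajectory is noise-free, it belongs to $\Sigma_{j+p}$, and $z_r(t_0+h)\ge z_r(t_0)+MUh$.

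Continue it nominally for a time $T=\rho h/2^{p+1}$. During that time $|u|\le2^pU$, so $z_r$ decreases by at most $2^pmUT=MUh/2$. Thus $z_r\ge z_r(t_0)+MUh/2$, and all coordinates remain nonnegative. By Taylor's formula,
\[
z_1(t_0+h+T)-z_1(t_0)\ge\frac{MUh}2\,\frac{T^{r-1}}{(r-1)!}=\frac{N_j}{4(r-1)!}\Big(\frac{\rho}{2^{p+1}}\Big)^{r-1}.
\]
We are back to the initial situation, with $j+p$ in place of $j$.

Choose $j_0\in\{0,\dots,p-1\}$ such that the levels $j_0,j_0+p,j_0+2p,\dots$ not exceeding $k$ carry at least a fraction $1/p$ of $\sum_{j\le k}N_j$. Starting from rest and performing the above step at each of these levels yields \eqref{lowpeak}. \qed

\subsection{Proof of Theorem \ref{thm:floor}}

Suppose first that $r=1$ or $\rho<17$. It then suffices to prove the lower bound $N$. Take a nominal trajectory $z$ from rest. Let $w$ be smooth, with $0\le w\le N$, $|w^{(r)}|\le mD$, $w=0$ for $t\le0$ and $w=N$ for large $t$. The same record is produced by $z_1\pm w$, with $\gamma=m$, $d=\pm w^{(r)}/m$ and $n=\mp w$. One of these two trajectories has the required property.

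Let now $r\ge2$ and $\rho\ge17$. Set
\[
J=\Big\lfloor\frac{\rho-1}{16}\Big\rfloor\ge\frac\rho{33},\qquad A=\frac N8\Big(\frac J{2r}\Big)^{r-1}.
\]
We claim that every trajectory of the class on an interval $(-\infty,t_0)$ has a continuation in the class along which $|z_1|>A$ at some time $t\ge t_0$. The theorem follows by applying this claim repeatedly from rest, with one unit of nominal evolution between two applications. Arguing by contradiction, we assume that $|z_1|\le A$ after $t_0$ along all continuations of some trajectory.

Some continuation has $z_r(t_1)\ne0$ at a time $t_1>t_0$. Indeed, on a short interval, a nominal record is also produced with $\gamma=m$, $d=D$ and $n=-mD(t-t_0)^r/r!$, and the two final values of $z_r$ differ.

Next, let a continuation on $(-\infty,t_1)$ satisfy $|z_r(t_1)|=\nu>0$. Continue it nominally for a time
\[
T=2r(2A/\nu)^{1/(r-1)} .
\]
Since $|z_1|\le A$, inequality \eqref{FD} shows that $|z_r|\le\nu/2$ at some point of $[t_1,t_1+T]$. Hence $m\int|u|\ge\nu/2$ on this interval. By symmetry, we may assume that the positive part $u^+$ of $u$ satisfies $m\int u^+\ge\nu/4$. Then
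\[
(M-m)\int_{t_1}^{t_1+T}u^+\ge\frac{(\rho-1)\nu}4\ge4J\nu .
\]
The interval thus contains $J$ disjoint subintervals on each of which $(M-m)\int u^+=4\nu$. One of them, $[t',t_2)$, has length at most $T/J$. Let $w$ have zero jet at $t'$ and satisfy $w^{(r)}=(M-m)u^+$ on $[t',t_2)$. Then
\[
w^{(r-1)}(t_2)=4\nu,\qquad |w|\le4\nu\,(T/J)^{r-1}=N .
\]
On $[t',t_2)$, the same record is produced by $z_1+w$, with $d=0$, with $n=-w$, with $\gamma=M$ where $u>0$ and with $\gamma=m$ elsewhere. The two values of $z_r(t_2)$ differ by $4\nu$. So one of the two continuations satisfies $|z_r(t_2)|\ge2\nu$, where $t_1<t_2\le t_1+T$.

Iterating, we obtain increasing times $t_l$ and successive continuations such that
\[
|z_r(t_l)|\ge2^{l-1}\nu,\qquad t_{l+1}-t_l\le2^{-(l-1)/(r-1)}\,T .
\]
The times $t_l$ converge to a finite $t_\infty$. The union of these continuations is a trajectory of the class on $(-\infty,t_\infty)$ along which $z_r$ is unbounded near $t_\infty$. This contradicts completeness. \qed

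\begin{rem}
For $r\ge2$, Theorem~\ref{thm:floor} shows that no accuracy can be guaranteed independently of the gain bounds once noise is present. This obstruction is specific to higher order systems.
\end{rem}

\section{Optimal Accuracy}\label{sec:cases}

Except in Subsection~\ref{sub:all}, the bounds $m$ and $M$ are fixed, and the controller uses $m_j=m$ and $M_j=M$. The size $D\ge D_0$ of the perturbation is always unknown.

\subsection{Case when the noise bound is known}

Fix $N>0$ and write $\Sigma(D)=\Sigma(D,N,m,M)$. For a given controller, let $\mathcal P(D)$ and $\mathcal A(D)$ be the suprema of $\sup_t|z_1(t)|$ and of $\limsup_{t\to\infty}|z_1(t)|$ over all trajectories from rest in $\Sigma(D)$.

\begin{corollary}\label{cor:log}
Let $G\ge4$. Every controller with amplitude at most $GD$ on $\Sigma(D)$ for all $D\ge D_0$ satisfies
\[
\mathcal P(D)\ge c\,\rho^{r-1}N\Big(1+\log\frac D{D_0}\Big),\qquad \mathcal A(D)\ge c\,\rho^{r-1}N,\qquad D\ge D_0,
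\]
where $c>0$ depends only on $r$ and $G$. The controller (R1)--(R2) with $D_j=2^jD_0$ and $N_j=N$ has amplitude at most $4D$ on $\Sigma(D)$. It satisfies the reverse inequalities with $c$ replaced by a constant depending only on $r$.
\end{corollary}

\begin{proof}
The bound on $\mathcal A$, and the bound on $\mathcal P$ for $D<2^pD_0$, follow from Theorem~\ref{thm:floor}. For larger $D$, apply \eqref{lowpeak} with the largest $k$ such that $D_{k+p}\le D$. For the upper bounds, apply Theorem~\ref{thm:upper} with the least $k$ such that $D_k\ge D$.
\end{proof}

With (R3), the bounds on the amplitude and on $\mathcal P$ are unchanged, and the gain follows the perturbation downward: if $|d|\le D'$ from some time on, then eventually $|u|\le4\max(D',D_0)$.

We next allow an arbitrary overestimation of the gain.

\begin{corollary}\label{cor:gain}
Let $U$ be a nondecreasing function on $[D_0,\infty)$ with $U(D)\ge4D$. Define $D_{j+1}=U(D_j)/2$, and let $k(D)$ be the least $k$ such that $D_k\ge D$. Every controller with amplitude at most $U(D)$ on $\Sigma(D)$ for all $D\ge D_0$ satisfies
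\[
\mathcal P(D)\ge cN\big(1+k(D)\big),
\]
with $c>0$ depending only on $r$. One such controller satisfies $\mathcal P(D)\le K\rho^{r-1}N(1+k(D))$.
\end{corollary}

\begin{proof}
We have $3U(D_j)=6D_{j+1}\le D_{j+4}$. Applying Lemma~\ref{lem:kick} successively with $D_0,D_4,\dots,D_{4(l-1)}$ gives a noise-free trajectory from rest with $|d|\le D_{4l}$ along which $z_1$ reaches $lN/(2\,r!)$. Any $l$ with $4l<k(D)$ is allowed, and Theorem~\ref{thm:floor} covers the case $k(D)\le4$. For the upper bound, use Theorem~\ref{thm:upper} with these $D_j$ and with $N_j=N$. The amplitude is at most $2D_{k(D)}\le U(D)$.
\end{proof}

For fixed $\rho$, the optimal $\mathcal P(D)$ thus grows like $N\log\log D$ when $U(D)=D^2$, and like $N$ times the iterated logarithm of $D$ when $U(D)=e^D$. It is never bounded. In particular, the two guarantees of the noise-free theory are incompatible with noise.

\begin{corollary}\label{cor:nogo}
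Let $N>0$ be arbitrarily small.
\begin{description}
\item[$(a)$] If a controller has finite amplitude on $\Sigma(D)$ for every $D$, then no bound on $|z_1|$ holds along all its noise-free trajectories from rest with bounded $d$.
\item[$(b)$] If a controller has finite amplitude on $\Sigma(D)$ for one value of $D$, then it has a noise-free trajectory from rest, with bounded $d$, along which $z_1$ does not tend to zero.
\end{description}
\end{corollary}

\begin{proof}
For $(a)$, iterate Lemma~\ref{lem:kick}. For $(b)$, apply Lemma~\ref{lem:steady}.
\end{proof}

\begin{rem}
Measuring the whole state, as in \cite{LHCOF}, does not restore a predefined bounded domain. Suppose that each coordinate is measured with an error at most $N$. In the proof of Lemma~\ref{lem:kick}, take as noise the jet of $L(t-t_0)^r/r!$, with $L=\max(2MU,N)$, during the time $h=N/L\le1$. All components of this noise are bounded by $N$. The same record is produced by a noise-free trajectory with bounded $d$, along which $z_r$ increases by at least $N/2$. This step can be repeated indefinitely.
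\end{rem}

\subsection{Case when the accuracy is predefined}

By Corollary~\ref{cor:nogo}, a predefined accuracy requires the tolerated noise to decrease as the perturbation grows. Theorems~\ref{thm:upper} and \ref{thm:lower}, with $k\to\infty$, give the exact condition.

\begin{corollary}\label{cor:sum}
Let $G\ge2$, $D_j=2^jD_0$ and $N_j>0$. The following statements are equivalent.
\begin{description}
\item[$(a)$] There exist $\varepsilon<\infty$ and a controller which, for every $j$, has amplitude at most $GD_j$ on $\Sigma_j$ and keeps $|z_1|\le\varepsilon$ along all trajectories from rest in $\Sigma_j$.
\item[$(b)$] $\sum_jN_j<\infty$.
\end{description}
In that case, the infimum of the possible $\varepsilon$ lies between $c\rho^{r-1}\sum_jN_j$ and $K\rho^{r-1}\sum_jN_j$, with $c$ as in Theorem~\ref{thm:lower}.
\end{corollary}

For an arbitrary initial state, the controller of Theorem~\ref{thm:upper} guarantees the same bound for all $t\ge\bar t$.

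As an example, take $r=1$ and the barrier feedback $u=-y/(\varepsilon-|y|)$ of \cite{Obeid2018}. Under the constant perturbation $d=D$, the output settles at a distance $\varepsilon/(1+D)$ from the barrier, and a noise step of that size makes the control infinite. With $N_j$ proportional to $(j+1)^{-2}$, Corollary~\ref{cor:sum} gives, for every $r$, a tolerance of order $\varepsilon\rho^{1-r}/\log^2D$ as $D\to\infty$. It also shows that a tolerance of order $1/\log D$ is impossible without overestimation.

\subsection{Case when all the bounds are unknown}\label{sub:all}

Choose, for instance,
\[
D_j=2^jD_0,\qquad m_j=\frac{3m_0}{j+3},\qquad M_j=(j+1)M_0,\qquad N_j=(j+1)N_0,\qquad H=h_0 .
\]
These sequences satisfy \eqref{seq}, and every class $\Sigma(D,N,m,M)$ is contained in some $\Sigma_k$. Theorem~\ref{thm:upper} then provides a single output feedback under which, for all values of $\bar\varphi$, $\gamma_m$, $\gamma_M$ and $N$ and all initial states, the state and the control are bounded on $[0,\infty)$. More precisely,
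\[
|u|\le\max\big(4\bar\varphi/\gamma_m,\ U_0\big),
\]
where $U_0$ depends on $\gamma_m$, $\gamma_M$ and $N$, but not on $\bar\varphi$ or $z(0)$. The dependence of $U_0$ on $N$ cannot be avoided. By Lemma~\ref{lem:steady}, a controller whose amplitude on $\Sigma(D,N,m,M)$ is bounded independently of $N$ has no finite ultimate bound on some noise-free class.

\subsection{Case when the output is sampled and the input is delayed}

Suppose that only the samples $y(l\tau)$, $l\in\mathbb Z$, are available, with $|n|\le N$ and $N\ge0$. Suppose also that the system receives $u(t-\delta(t))$, where $\delta$ is an unknown measurable function with values in $[0,\tau]$. Let $\tilde y(t)$ be the value at $t$ of the polynomial of degree less than $r$ which interpolates the last $r$ samples. We feed $\tilde y$ to the controller (R1)--(R2), with
\[
D_j=2^jD_0,\qquad N_j=2^rN+3L_j\tau^r .
\]

\begin{corollary}
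If $|d|\le D_k$ and $m\le\gamma\le M$, then $|u|\le2D_k$ and
\[
|z_1(t)|\le C\rho^{r-1}\big((k+1)N+MD_k\tau^r\big),\qquad t\ge\bar t .
\]
If $N=0$, then $|z_i(t)|\le CmD_k(\rho\tau)^{r-i+1}$ for $1\le i\le r$ and $t\ge\bar t$.
\end{corollary}

\begin{proof}
The signal $\tilde y$ is right-continuous. As long as the level has not exceeded $k$, we have $|z_1^{(r)}|\le3L_k$, and Lagrange's formula gives $|\tilde y-z_1|\le2^rN+3L_k\tau^r=N_k$. At each time, the proof of Theorem~\ref{thm:upper} uses the noise bound only up to that time. It therefore applies, except for the end of the proof of Lemma~\ref{lem:sound}$(b)$, where the delay intervenes.

There, \eqref{sdot} gives $|\dot s|\le4L_k$. Since $\tau\le h_k$, the function $s$ varies by at most $4v_k$ during a time $\tau$. If $s(t)>(\beta+5)v_k$, then $t-\tau>t_*$ and $s>(\beta+1)v_k$ on $[t-\tau,t]$. Hence $u(t-\delta(t))=-2D_k$ and $\dot s<0$. By symmetry, $|s|\le(\beta+5)v_k$, and so $|\sigma|\le(2\beta+5)v_k<Bv_k$, as required.

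The bounds now follow from Item $(ii)$, since $S_k\le2^r(k+1)N+6L_k\tau^r$.
\end{proof}

\section{Conclusions}\label{sec:concl}

This paper has characterized what adaptation to an unknown perturbation bound can achieve for a chain of integrators with a noisy output. For fixed gain bounds and without gain overestimation, $(a)$ the optimal bound on the output at all times is of the order of $\rho^{r-1}$ times the sum of the noise levels tolerated at the dyadic perturbation sizes up to the actual one; $(b)$ the optimal ultimate bound is obtained by replacing this sum by its largest term. An explicit output feedback attains both. Optimality is established for the output, up to constant factors and to a bounded shift of the dyadic scale, and the constants have not been optimized. When the gain bounds are also unknown, Theorem~\ref{thm:upper} still applies, but we do not claim that its bound is then optimal.

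\appendix
\section{Kernel, corrections and interpolation inequalities}

\emph{Kernel.} Let $\psi_0\ge0$ be a nonzero smooth function supported in $[1/2,1]$. The formula $\langle Q_1,Q_2\rangle=\int Q_1Q_2\psi_0$ defines an inner product on the polynomials of degree less than $r$. Let $Q_0$ represent the linear form $Q\mapsto Q(0)$. Then $\psi=Q_0\psi_0$ has the required moments. We fix one such kernel for each $r$.

\medskip
\emph{Corrections.} For $0\le i<r$, let $\omega_i$ be the polynomial of degree less than $2r$ such that, for $0\le l<r$, $\omega_i^{(l)}(1)=0$ and $\omega_i^{(l)}(0)$ equals $1$ if $l=i$ and $0$ otherwise. Extend $\omega_i$ by zero on $(1,\infty)$. Let $c_0\ge1$ be the maximum of $|\omega_i^{(l)}|$ over $[0,1]$, $i<r$ and $l\le r$. For $\Theta>0$, the function
\begin{equation}\label{hermite}
\pi(t)=\sum_{i=0}^{r-1}\chi_i\,\Theta^i\,\omega_i\Big(\frac{t-t_*}{\Theta}\Big),\qquad t\ge t_*,
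\end{equation}
is of class $C^{r-1}$, has jet $\chi$ at $t_*$ and vanishes after $t_*+\Theta$. It satisfies
\begin{equation}\label{hermitebound}
|\pi^{(l)}|\le c_0\sum_{i=0}^{r-1}|\chi_i|\,\Theta^{i-l},\qquad 0\le l\le r .
\end{equation}
With the choice \eqref{Theta}, this gives \eqref{corr}. If $\chi=0$, we take $\pi=0$.

\medskip
\emph{Inequalities.} If $f^{(r-1)}$ is Lipschitz on $[t-h,t]$, then the following Landau--Kolmogorov inequality holds, the norms being taken on that interval:
\begin{equation}\label{LK}
|f^{(i)}(t)|\le C\big(h^{-i}\|f\|_\infty+h^{r-i}\|f^{(r)}\|_\infty\big),\qquad 0\le i<r .
\end{equation}
Indeed, the Taylor polynomial of degree $r-1$ of $f$ at $t$ is bounded on the interval by $\|f\|_\infty+h^r\|f^{(r)}\|_\infty$. One concludes by scaling and by the equivalence of norms on polynomials of degree less than $r$.

If $f$ is of class $C^{r-1}$ on a closed interval of length $T$, then
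\begin{equation}\label{FD}
\min|f^{(r-1)}|\le(2r/T)^{r-1}\max|f| .
\end{equation}
Indeed, a finite difference of order $r-1$ and step $T/r$ is at most $2^{r-1}\max|f|$ in modulus, and it equals $(T/r)^{r-1}f^{(r-1)}(x)$ for some $x$ in the interval.

\end{document}
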